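# Metrics on States from Ergodic Actions and Bessel's Inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rieffel proved that the Dirac operator attached to an ergodic action of a compact connected Lie group on a unital $C^*$-algebra metrizes the weak-$*$ topology of the state space. We give a short, self-contained proof. One application of Bessel's inequality replaces both the Peter–Weyl theorem and the finite-multiplicity theorem of Høegh-Krohn, Landstad and Størmer.

---

A Dirac operator for a unital $C^*$-algebra determines, by a formula of Connes [C], a distance between any two states. For a compact spin manifold this distance gives the weak-$*$ topology on probability measures. For a non-commutative algebra the corresponding statement can fail, and can be hard to prove when true. Rieffel [R1] proved it for the operators arising from ergodic actions, such as the actions of ordinary tori on non-commutative tori. His result, which remains in use [R3, La], is briefly as follows. The definitions are given in section 4.

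**Theorem 4.2.** *If a compact connected Lie group acts ergodically on a unital $C^*$-algebra, then the metric from any associated Dirac operator induces the weak-$*$ topology on the state space.*

The proof in [R1] first reduces from Dirac operators to length functions, by way of a Riemannian metric on the group. It then reduces to the compactness of the operators $Ta=\int f(x)\alpha_x(a)\,dx$. That compactness comes from the Peter–Weyl theorem, together with the theorem of [HLS] that each irreducible representation has finite multiplicity in an ergodic action. The later treatments known to me [R2, L1, L2] also rest on decomposition into isotypic components and on finite multiplicity. Li has shown that for ergodic actions on order-unit spaces finite multiplicity is necessary for the conclusion (theorem 8.3 of [L1]), so this is where the difficulty lies.

The observation of the present paper is that $T^2$ serves as well as $T$, and that its compactness can be proved in a few lines from the definition of ergodicity. This is done in the first section. No representation theory is used, nor the fact that the invariant state is a trace.

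In the second section we deduce an explicit estimate for the metric on states. In the third section we check its hypotheses for Lie groups, using only one-parameter subgroups. Section 4 then obtains the main theorem from a Clifford identity. Sections 2 to 4 are shortened forms of arguments in [R1], as we indicate along the way. No result from the references is assumed. We use only elementary facts about $C^*$-algebras, Haar measure and Lie groups.

## 1. Averages of ergodic actions

Let $G$ be a compact group with identity element $e$ and Haar measure of mass 1. Let $\alpha$ be a strongly continuous action of $G$ by $*$-automorphisms of a unital $C^*$-algebra $A$. Throughout the paper $\alpha$ is *ergodic*, meaning that it fixes only the scalars. The average of any orbit is fixed, so there is a state $\eta$ on $A$ with

$$
\int_G \alpha_x(a)\,dx=\eta(a)1 . \tag{1.1}
$$

This state is faithful. Indeed, if $a\ge 0$ and $a\neq0$, take a state $\mu$ with $\mu(a)>0$. Then $\eta(a)=\int\mu(\alpha_x(a))\,dx$ is the integral of a continuous non-negative function which is positive at $e$.

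Thus $\langle a,b\rangle=\eta(a^*b)$ is an inner product on $A$, and its norm satisfies $\|a\|_2\le\|a\|$. Orthogonality will always refer to this inner product, while $\|\ \|$ is the $C^*$-norm.

Fix a continuous real-valued function $f$ on $G$, and set

$$
Ta=\int_G f(x)\alpha_x(a)\,dx,\qquad K=\int_G f(x)^2\,dx .
$$

Since $f$ is real, $T(a^*)=(Ta)^*$.

**1.2 Lemma.** *If $u_1,\dots,u_n\in A$ are orthonormal, then $\sum_j\|T^2u_j\|^2\le K^2$.*

*Proof.* Put $b_j=Tu_j$ and $F(x)=f(x)1-\sum_j\alpha_x(u_j)b_j^*$. By (1.1) we have $\int\alpha_x(u_j^*u_k)\,dx=\delta_{jk}1$. Expanding $F^*F$ therefore gives

$$
0\le\int_G F(x)^*F(x)\,dx=K1-2\sum_j b_jb_j^*+\sum_{j,k}\delta_{jk}\,b_jb_k^* ,
$$

that is,

$$
\sum_j b_jb_j^*\le K1 . \tag{1.3}
$$

The case $n=1$ shows, after scaling, that $\|Ta\|^2\le K\eta(a^*a)$ for every $a\in A$. We apply this with $a=b_j^*$, and then use (1.3):

$$
\sum_j\|T^2u_j\|^2=\sum_j\|T(b_j^*)\|^2\le K\,\eta\Big(\sum_j b_jb_j^*\Big)\le K^2 . \qquad\square
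$$

Passing to $b_j^*$ in the last step produces the products $b_jb_j^*$ in the order in which (1.3) controls them. This is why we need not know that $\eta$ is a trace.

**1.4 Proposition.** *For each $\varepsilon>0$ there is a finite orthonormal family $u_1,\dots,u_n$ in $A$, possibly empty, such that*

$$
\Big\|T^2a-\sum_j\langle u_j,a\rangle\,T^2u_j\Big\|\le\varepsilon\|a\|\qquad\text{for all } a\in A .
$$

*Proof.* By Lemma 1.2, an orthonormal family with $\|T^2u_j\|>\varepsilon$ for all $j$ has at most $K^2/\varepsilon^2$ members. Choose such a family of the largest possible size. Given $a$, the element $v=a-\sum_j\langle u_j,a\rangle u_j$ is orthogonal to every $u_j$, and $\|v\|_2\le\|a\|_2\le\|a\|$. We must have $\|T^2v\|\le\varepsilon\|v\|_2$, since otherwise $v/\|v\|_2$ could be added to the family. $\square$

Inequality (1.3) is Bessel's inequality in the Hilbert $A$-module $L^2(G)\otimes A$, with its usual proof. Positivity arguments of this kind, applied to one irreducible representation at a time, lie behind the multiplicity bounds of [HLS, Ws, Bo], which are the closest antecedents of Lemma 1.2. Integrating a pointwise Bessel inequality to bound a dimension is also a classical device; see Grothendieck's theorem in 5.2 of [Ru]. What we have added is to apply the inequality to an arbitrary $f$, and to use it twice with an adjoint in between.

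We remark that finite multiplicity follows from Lemma 1.2, though we will not need it. Let $f$ be the multiple of the real part of an irreducible character for which $T$ is the identity on the corresponding isotypic component. Since $\|u_j\|\ge1$, that component has dimension at most $K^2$.

## 2. Metrics from actions of compact groups

Let $\mathcal L$ be a dense subspace of $A$, let $L$ be a semi-norm on $\mathcal L$, and put $\mathcal L_1=\{a\in\mathcal L: L(a)\le1\}$. On the state space $S$ of $A$ define

$$
\rho(\mu,\nu)=\sup\{|\mu(a)-\nu(a)|:a\in\mathcal L_1\}. \tag{2.1}
$$

This is symmetric and satisfies the triangle inequality. All that we need to know about $L$ is how far the group moves the elements of $\mathcal L_1$. So for $x\in G$ we set

$$
\omega(x)=\sup\{\|\alpha_x(a)-a\|:a\in\mathcal L_1\}\in[0,\infty].
$$

**2.2 Theorem.** *Suppose that $\omega$ is bounded, and that $\omega(x)\to0$ as $x\to e$. Then $\rho$ is a bounded metric on $S$ which induces the weak-$*$ topology.*

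*Proof.* Let $R$ be a bound for $\omega$. For $a\in\mathcal L_1$ put

$$
b=a-\eta(a)1=\int_G(a-\alpha_x(a))\,dx .
$$

Then for all $x\in G$ and $\mu,\nu\in S$,

$$
\|b\|\le R,\qquad \|\alpha_x(b)-b\|\le\omega(x),\qquad(\mu-\nu)(a)=(\mu-\nu)(b). \tag{2.3}
$$

In particular $\rho\le2R$.

The function $\mu\mapsto\mu(a)$ is $\rho$-continuous for $a\in\mathcal L_1$ by (2.1). By scaling and taking uniform limits, it is $\rho$-continuous for every $a\in A$. Hence $\rho$ separates states, and $\rho$-convergence implies weak-$*$ convergence.

For the converse, let $\varepsilon>0$. Choose a continuous $f\ge0$ of integral 1, supported in a neighborhood of $e$ on which $\omega\le\varepsilon$. Form $T$ from this $f$, and take $u_1,\dots,u_n$ from Proposition 1.4. For $b$ as in (2.3) we have $\|b-Tb\|\le\varepsilon$. Since $\|T\|\le1$, it follows that $\|b-T^2b\|\le2\varepsilon$. Therefore

$$
\Big\|b-\sum_j\langle u_j,b\rangle\,T^2u_j\Big\|\le(2+R)\varepsilon ,
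$$

where $|\langle u_j,b\rangle|\le\|b\|_2\le R$. Apply $\mu-\nu$, which has norm at most 2, and take the supremum over $a\in\mathcal L_1$. We obtain

$$
\rho(\mu,\nu)\le2(2+R)\varepsilon+R\sum_{j=1}^n|(\mu-\nu)(T^2u_j)| . \tag{2.4}
$$

As $\nu$ runs through a net converging weak-$*$ to $\mu$, the finite sum tends to 0. Since $\varepsilon$ was arbitrary, $\rho(\mu,\nu)\to0$. $\square$

The bound on $\rho$ by averaging, and the approximation of $b$ by $Tb$, come from section 2 of [R1]. Estimate (2.4) takes the place of the general criteria in theorem 1.8 of [R1] and section 3 of [K], whose proofs use similar approximations.

We remark that Theorem 2.2 also gives theorem 2.3 of [R1], which is not needed below. There $\ell$ is a continuous length function on $G$, the semi-norm is $L(a)=\sup_{x\ne e}\|\alpha_x(a)-a\|/\ell(x)$, and $\mathcal L$ is the set on which $L$ is finite. Since $\omega\le\ell$, only the density of $\mathcal L$ needs checking. Let $f$ be $\max(\delta-\ell,0)$, normalized to have integral 1. Then $|f(x^{-1}y)-f(y)|$ is at most a constant times $\ell(x)$, so $Ta\in\mathcal L$ for every $a\in A$. As $\delta\to0$ the support of $f$ shrinks to $e$, so $Ta\to a$.

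## 3. Metrics from actions of Lie groups

From now on $G$ is a compact connected Lie group, and its Lie algebra $\mathfrak g$ carries a norm $|\ |$. Call $a\in A$ *differentiable*, or *smooth*, if the map $x\mapsto\alpha_x(a)$ is so. The smooth elements form a $*$-subalgebra $A^\infty$. It is dense, because $Ta$ is smooth when $f$ is, and $Ta\to a$ as $f$ runs through a smooth approximate identity. For differentiable $a$ write

$$
d_Xa=\frac{d}{dt}\Big|_{t=0}\alpha_{\exp(tX)}(a).
$$

This is linear in $X\in\mathfrak g$ and satisfies the Leibniz rule in $a$.

**3.1 Theorem.** *Let $\mathcal L$ be a dense subspace of $A$ consisting of differentiable elements, and let $L$ be a semi-norm on $\mathcal L$ such that*

$$
\|d_Xa\|\le|X|\,L(a)\qquad\text{for all } X\in\mathfrak g,\ a\in\mathcal L. \tag{3.2}
$$

*Then $\rho$ is a bounded metric on $S$ which induces the weak-$*$ topology.*

*Proof.* For $a\in\mathcal L_1$ the path $t\mapsto\alpha_{\exp(tX)}(a)$ has derivative $\alpha_{\exp(tX)}(d_Xa)$, of norm at most $|X|$. So $\omega(\exp X)\le|X|$. Since $\exp$ carries neighborhoods of $0$ to neighborhoods of $e$, we get $\omega(x)\to0$ as $x\to e$.

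Choose an open neighborhood $U$ of $e$ on which $\omega\le1$. The increasing open sets $U^N$ cover $G$ by connectedness, so $G=U^N$ for some $N$ by compactness. Each $\alpha_x$ is isometric, so $\omega(xy)\le\omega(x)+\omega(y)$. Hence $\omega\le N$ on $G$, and Theorem 2.2 applies. $\square$

The choice $L(a)=\sup_{|X|\le1}\|d_Xa\|$ gives theorem 3.1 of [R1].

## 4. Metrics from Dirac operators

We recall the construction in section 4 of [R1]. Give the dual space $\mathfrak g'$ an arbitrary inner product, and let $|\ |$ be the dual norm on $\mathfrak g$. Let $\{e_j\}$ be an orthonormal basis of $\mathfrak g'$, with dual basis $\{E_j\}$ of $\mathfrak g$. The complex Clifford $C^*$-algebra of $\mathfrak g'$ is generated by the $e_j$ with the relations

$$
e_j^*=-e_j,\qquad e_je_k+e_ke_j=-2\delta_{jk}1 .
$$

Let $c$ be a faithful unital $*$-representation of it on a finite-dimensional Hilbert space $\mathcal S$.

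Let $L^2(A,\eta)$ be the completion of $A$ for $\|\ \|_2$, and put $\mathcal H=L^2(A,\eta)\otimes\mathcal S$. Left multiplication on the first factor gives a $*$-representation $\lambda$ of $A$ on $\mathcal H$, which commutes with the operators $\gamma_j=1\otimes c(e_j)$. Because $\eta$ is faithful, $\lambda$ is injective, and so isometric. The Dirac operator is defined on $A^\infty\otimes\mathcal S$ by

$$
D(b\otimes s)=\sum_j d_{E_j}b\otimes c(e_j)s .
$$

For $a\in A^\infty$ the Leibniz rule gives

$$
[D,\lambda(a)]=\sum_j\lambda(d_{E_j}a)\gamma_j , \tag{4.1}
$$

so this commutator extends to a bounded operator on $\mathcal H$.

It remains to recover $d_Xa$ from (4.1). In [R1] this is done, for $X=E_j$, by compressing with projections in the Clifford algebra. We use the standard anticommutator form of the same idea.

**4.2 Theorem.** *Suppose that the compact connected Lie group $G$ acts ergodically on the unital $C^*$-algebra $A$. Let $D$ be the Dirac operator for any inner product on $\mathfrak g'$, and define $\rho$ by (2.1), with $\mathcal L=A^\infty$ and $L(a)=\|[D,\lambda(a)]\|$. Then $\rho$ is a bounded metric on the state space of $A$, and it induces the weak-$*$ topology.*

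*Proof.* Given $X=\sum_jt_jE_j$, put $\gamma=\sum_jt_j\gamma_j$. The Clifford relations give $\gamma^*\gamma=|X|^21$ and $\gamma\gamma_j+\gamma_j\gamma=-2t_j1$. So $\|\gamma\|=|X|$, and by (4.1),

$$
\gamma\,[D,\lambda(a)]+[D,\lambda(a)]\,\gamma=-2\lambda(d_Xa).
$$

Since $\lambda$ is isometric, taking norms gives $\|d_Xa\|\le|X|\,L(a)$. This is (3.2), so Theorem 3.1 applies. $\square$

## References

[Bo] F. P. Boca, *Ergodic actions of compact matrix pseudogroups on $C^*$-algebras*, Astérisque 232 (1995), 93–109.

[C] A. Connes, *Compact metric spaces, Fredholm modules, and hyperfiniteness*, Ergodic Theory Dynam. Systems 9 (1989), 207–220.

[HLS] R. Høegh-Krohn, M. B. Landstad and E. Størmer, *Compact ergodic groups of automorphisms*, Ann. of Math. 114 (1981), 75–86.

[K] J. Kaad, *External products of spectral metric spaces*, arXiv:2304.03979.

[La] F. Latrémolière, *Continuity of almost commutative manifolds for the spectral propinquity*, arXiv:2603.19128.

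[L1] H. Li, *Order-unit quantum Gromov–Hausdorff distance*, arXiv:math/0312001.

[L2] H. Li, *Compact quantum metric spaces and ergodic actions of compact quantum groups*, arXiv:math/0411178.

[R1] M. A. Rieffel, *Metrics on states from actions of compact groups*, Doc. Math. 3 (1998), 215–229; arXiv:math/9807084.

[R2] M. A. Rieffel, *Gromov–Hausdorff distance for quantum metric spaces*, arXiv:math/0011063.

[R3] M. A. Rieffel, *Dirac operators for matrix algebras converging to coadjoint orbits*, arXiv:2108.01136.

[Ru] W. Rudin, *Functional Analysis*, 2nd ed., McGraw-Hill, 1991.

[Ws] A. Wassermann, *Ergodic actions of compact groups on operator algebras. I. General theory*, Ann. of Math. 130 (1989), 273–319.
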